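\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode,breaklinks=true,colorlinks=true]{hyperref}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\uloc}{\mathrm{uloc}}
\newcommand{\CKN}{\mathrm{CKN}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Regular sets of local energy solutions]
{A short proof of the Kang--Miura--Tsai theorem on regular sets for the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kang, Miura and Tsai proved that if the initial energy of a local energy
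solution in the ball $B_r$ is $O(r^\al)$ with $\al>1$, then the solution is
regular for a short time above a hypersurface $t=c|x|^{2\al}$. For $\al<4$ they
also showed that it is $O(t^{(\al-3)/4})$ above a paraboloid. We give a short
proof of their theorem. At a fixed time, a weighted integral of the local energy
satisfies a first order differential inequality in the radius. Integrating it
bounds $|v|^2$ by a Poisson-type average of $|v_0|^2$, and both assertions
follow from this one bound.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Regular sets near the initial time}

This note deals with weak solutions of the Navier--Stokes equations
\begin{equation}\label{NS}\tag{\textsc{ns}}
\partial_tv-\Delta v+v\cdot\nabla v+\nabla p=0,\qquad \div v=0
\end{equation}
in $\R^3$ with divergence free initial data $v_0$. Weak solutions of finite
energy go back to Leray \cite{Leray} and Hopf \cite{Hopf}. Lemari\'e-Rieusset
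\cite{LR} extended their theory to uniformly locally square integrable data,
which led to the class of local energy solutions recalled in
Section~\ref{sec2}.

Data in $L^q(\R^3)$, $q\ge3$, generate a solution that is regular for a short
time \cite{Kato}. Jia and \v Sver\'ak \cite{JS} showed that for $q>3$ this
smoothing is local in space. The case $q=3$ was treated in \cite{BP,KMT20}; see
also \cite{Kwon}. A condition at a single point can already suffice. By
Theorem~D of Caffarelli, Kohn and Nirenberg \cite{CKN}, finite energy data with
$|x|^{-1/2}v_0$ small in $L^2$ admit a solution that is regular above a
paraboloid. Kang, Miura and Tsai replaced the weighted norm by
\[
N_{(\al)}=\sup_{0<r\le1}\frac1{r^\al}\int_{B_r}|v_0|^2\,dx .
\]
They considered small $N_{(1)}$ in \cite{KMT21}, and for $\al>1$ they obtained
the following result, which requires no smallness. Our purpose is to give it a
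simpler proof.

\begin{theorem}[{\cite[Theorem 1.1]{KMT}}]\label{thm:main}
Let $\al>1$, and let $v$ be a local energy solution in $\R^3\times(0,T)$ whose
data $v_0\in L^2_\uloc$ satisfy $N:=N_{(\al)}<\infty$.
\begin{enumerate}
\item[(i)] Every point of
\[
\Pi_1=\big\{(x,t)\in B_{1/2}\times(0,T):\ c_1N^2|x|^{2\al}\le t<T_1\big\}
\]
is regular, and $|v(x,t)|\le Ct^{-1/2}$ on $\Pi_1$.
\item[(ii)] If $\al<4$, then $|v(x,t)|\le Mt^{(\al-3)/4}$ on
\[
\Pi_2=\Big\{(x,t)\in B_{1/2}\times(0,T):\
\frac{c_2N^{2/\al}}{(1+N)^{2+2/\al}}\,|x|^2\le t<T_2\Big\}.
\]
\end{enumerate}
All constants are positive. Of these, $c_1,c_2,C$ depend at most on $\al$;
$M$ depends only on $\al$, $N$ and $\|v_0\|_{L^2_\uloc}$; and $T_1,T_2$ depend
only on $\al$, $N$, $\|v_0\|_{L^2_\uloc}$ and $T$.
\end{theorem}

\emph{Comments on Theorem \ref{thm:main}:}
\begin{enumerate}
\item[a)] Put $U=1+\|v_0\|_{L^2_\uloc}$. For $1<\al<4$ we prove the stronger
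estimate
\begin{equation}\label{refined}
|v(x,t)|\le C_\al\Big(N^{\frac12}t^{\frac{\al-3}4}
+N^{\frac12}|x|^{\frac\al2}t^{-\frac34}+Ut^{\frac14}\Big)
\quad\text{on all of }\Pi_1 .
\end{equation}
Part (ii) is its restriction to $\Pi_2$.
\item[b)] If $v_0\in L^q(B_2)$ with $3<q\le\infty$, we may take $\al=3-6/q$ and
place the origin anywhere in $B_1$. Then \eqref{refined} at $x=0$ gives
$|v|\le C_q(\|v_0\|_{L^q(B_2)}t^{-3/(2q)}+Ut^{1/4})$ in $B_1$ for a short time;
compare \cite[Theorem 1.2]{KMT}.
\end{enumerate}

The proof in \cite{KMT} estimates a supremum, over a range of radii, of the
local energy divided by $r^\al$. It treats small radii and radii of order one
separately, sums the pressure over dyadic shells, absorbs a gradient term, and
applies a nonlinear Gronwall lemma in time. The resulting estimate is then
moved to other centers and rescaled. It is used with exponent $\al$ for (ii)
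and with exponent $1$ for (i), where large $N$ needs one more rescaling. A
supremum over scales and a Gronwall argument in time are also the method of
\cite{KMT21,BKT}, and the scheme of \cite{KMT21} is followed in the recent work
\cite{BPo} on forced flows.

Here we fix the point $(x,t)$ and let the radius vary. If $E_\si$ denotes the
energy in $B_\si(x)\times(0,t)$, our only unknown is
\[
h(\rho)=\int_\rho^\infty E_\si\,\frac{d\si}{\si^5}.
\]
It controls both the energy at scale $\rho$ and the far part of the pressure,
and its derivative is $-\rho^{-5}E_\rho$. The local energy inequality therefore
reads
\begin{equation}\label{ode}
-h'(\rho)\le \frac C{\rho^5}\int_{B_{2\rho}(x)}|v_0|^2
+\frac{Ct}{\rho^3}\,h(\rho)+Ct^{\frac14}h(\rho)^{\frac32},
\qquad \rho\ge\sqrt t .
\end{equation}
We integrate \eqref{ode} from $\rho=1$ down to $\rho=\sqrt t$ and apply the
$\ep$-regularity theorem once. None of the steps listed above is needed. The
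exponent $\al$ appears only at the end, in the evaluation of an explicit
integral of the data.

As in \cite{KMT}, we rely on the pressure formula of \cite{LR,KS}, the usual
interpolation of the cubic term, and the $\ep$-regularity theorem of
\cite{CKN}. The last is the only theorem on \eqref{NS} that we quote. The
starting value $h(1)$ is controlled by Lemari\'e-Rieusset's uniformly local
estimate, which we reprove in a few lines. Differential inequalities for the
energy with respect to the size of the domain are a classical device, known
from Saint-Venant's principle \cite{Toupin} and from the work of Ladyzhenskaya
and Solonnikov \cite{LS} on steady flows. What we add is the observation that
for $h$ such an inequality closes despite the nonlocal pressure.

\subsection{Outline and notation}

Section \ref{sec2} contains the definitions and the estimates at a single
scale. In Section \ref{sec3} we prove a pointwise bound for arbitrary data in
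$L^2_\uloc$ and deduce Theorem \ref{thm:main}.

We write $B_r(x)$ for an open ball, $B_r=B_r(0)$,
$\|f\|_{L^2_\uloc}=\sup_x\|f\|_{L^2(B_1(x))}$, and always
$U=1+\|v_0\|_{L^2_\uloc}$. The letter $C$ stands for absolute constants, and
subscripts such as in $C_\al$ show any dependence on parameters. A point is
\emph{regular} if $v$ is essentially bounded near it. At such a point,
$|v(x,t)|$ means the limit of the $L^\infty$ norms of $v$ over shrinking
neighborhoods.

\section{Preliminaries}\label{sec2}

A distributional solution $(v,p)$ of \eqref{NS} in a cylinder $Q$ is a
\emph{suitable weak solution} if $v\in L^\infty_tL^2_x(Q)$,
$\nabla v\in L^2(Q)$, $p\in L^{3/2}(Q)$, and
\begin{equation}\label{LEI}
2\iint|\nabla v|^2\phi\le\iint|v|^2(\partial_t\phi+\Delta\phi)
+(|v|^2+2p)\,v\cdot\nabla\phi
\end{equation}
for all $0\le\phi\in C_c^\infty(Q)$. The class of solutions used in \cite{KMT}
is the following one from \cite{BT}.

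\begin{definition}\label{def}
Let $v_0\in L^2_\uloc$ be divergence free. We call
$v\in L^2_\loc(\R^3\times[0,T))$ a local energy solution with data $v_0$ if,
for some $p\in L^{3/2}_\loc(\R^3\times[0,T))$:
\begin{enumerate}
\item $(v,p)$ solves \eqref{NS} in distributions and satisfies \eqref{LEI} in
$\R^3\times(0,T)$;
\item for each $R>0$, with $T_R=\min(R^2,T)$,
\[
\esssup_{0<s<T_R}\,\sup_x\int_{B_R(x)}|v(s)|^2
+\sup_x\int_0^{T_R}\!\!\int_{B_R(x)}|\nabla v|^2<\infty;
\]
\item $v(s)\to v_0$ in $L^2_\loc$ as $s\to0^+$, and $s\mapsto v(s)$ is weakly
continuous in $L^2_\loc$ on $[0,T)$;
\item for each $x\in\R^3$ and $\rho>0$ there is $c_{x,\rho}\in L^{3/2}(0,T)$
such that $p-c_{x,\rho}=p_{\rm near}+p_{\rm far}$ in
$B_{2\rho}(x)\times(0,T)$, where $K(z)=\nabla^2(4\pi|z|)^{-1}$ and
\begin{align*}
p_{\rm near}(z)&=-\tfrac13|v(z)|^2
+{\rm p.v.}\!\int_{B_{3\rho}(x)}K(z-y):(v\otimes v)(y)\,dy,\\
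p_{\rm far}(z)&=\int_{\R^3\setminus B_{3\rho}(x)}
\big(K(z-y)-K(x-y)\big):(v\otimes v)(y)\,dy .
\end{align*}
\end{enumerate}
\end{definition}

The $\ep$-regularity theorem is due to \cite{CKN}; see also \cite{Lin}. For the
quantitative form below, see \cite[Chapter 15]{RRS} or
\cite[Theorem 14.4]{LR2}.

\begin{lemma}[$\ep$-regularity]\label{lem:CKN}
There is an absolute constant $\ep_\CKN>0$ such that if $(v,p)$ is a suitable
weak solution in $Q=B_r(x)\times(t-r^2,t)$ and
\[
\frac1{r^2}\iint_Q|v|^3+|p|^{\frac32}\le\eta^3
\quad\text{for some }0<\eta\le\ep_\CKN,
\]
then $|v|\le C\eta/r$ a.e.\ in $B_{r/2}(x)\times(t-r^2/4,t)$.
\end{lemma}

From now on $v$ is a local energy solution. For $x\in\R^3$, $0<t<\min(1,T)$ and
$\rho>0$, set
\begin{align*}
e_\rho&=\int_{B_\rho(x)}|v_0|^2,&
E_\rho&=\esssup_{0<s<t}\int_{B_\rho(x)}|v(s)|^2
+\int_0^t\!\!\int_{B_\rho(x)}|\nabla v|^2,\\
h(\rho)&=\int_\rho^\infty E_\si\,\frac{d\si}{\si^5},&
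D_\rho&=\int_0^t\!\!\int_{B_{2\rho}(x)}|v|^3+|p-c_{x,\rho}|^{\frac32}.
\end{align*}
We display the arguments $(x,t)$ only when they vary. By
Definition~\ref{def}(2), the nondecreasing function $A(t)=\sup_xE_1(x,t)$ is
finite. Covering $B_\si(x)$ by unit balls gives $e_\si\le CU^2\si^3$ and
$E_\si\le CA(t)\si^3$ for $\si\ge\frac12$. Hence $h$ is finite and continuous,
and
\begin{equation}\label{h1}
h(1)\le CA(t).
\end{equation}
We use two properties of $h$: for a.e.\ $s\in(0,t)$,
\begin{equation}\label{hprop}
E_{3\rho}\le C\rho^4h(\rho),\qquad
\int_{|y-x|>\rho}\frac{|v(y,s)|^2}{|y-x|^4}\,dy\le4h(\rho).
\end{equation}
The first holds because $E_\si\ge E_{3\rho}$ for $\si\ge3\rho$. The second
follows from $|y-x|^{-4}=4\int_{|y-x|}^\infty\si^{-5}d\si$ and Fubini's theorem.

\begin{lemma}[estimates at one scale]\label{lem:one}
For $0\le t_0<t\le\rho^2$ we have
\begin{gather}
E_\rho\le Ce_{2\rho}+\frac C{\rho^2}\int_0^t\!\!\int_{B_{2\rho}(x)}|v|^2
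+\frac C\rho D_\rho, \label{E}\\
D_\rho(x,t)-D_\rho(x,t_0)\le C(t-t_0)^{\frac14}\big(\rho^4h(\rho)\big)^{\frac32},
\label{D}
\end{gather}
where $h$ is taken at $(x,t)$ and $D_\rho(x,0)=0$.
\end{lemma}

\begin{proof}
Take $0\le\varphi\in C_c^\infty(B_{2\rho}(x))$ with $\varphi=1$ on $B_\rho(x)$
and $|\nabla^k\varphi|\le C\rho^{-k}$ for $k\le2$. Test \eqref{LEI} with
$\varphi$ times smooth approximations of the indicator function of $(0,s)$.
Since $v(s)\to v_0$ in $L^2_\loc$ and $\div v=0$, we get for a.e.\ $s$
\[
\int|v(s)|^2\varphi+2\int_0^s\!\!\int|\nabla v|^2\varphi
\le\int|v_0|^2\varphi+\int_0^s\!\!\int|v|^2\Delta\varphi
+\big(|v|^2+2(p-c_{x,\rho})\big)v\cdot\nabla\varphi .
\]
Young's inequality now gives \eqref{E}.

For \eqref{D}, put $H=\rho^4h(\rho)$. If $z\in B_{2\rho}(x)$ and
$|y-x|\ge3\rho$, then $|K(z-y)-K(x-y)|\le C\rho|y-x|^{-4}$. So
$|p_{\rm far}|\le C\rho^{-3}H$ by \eqref{hprop}. We apply the
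Calder\'on--Zygmund inequality to $p_{\rm near}$, and then the interpolation
inequality
$\|v\|_3^3\le C\|v\|_2^{3/2}\|\nabla v\|_2^{3/2}+C\rho^{-3/2}\|v\|_2^3$
on $B_{3\rho}(x)$. As $E_{3\rho}\le CH$, at almost every time in $(0,t)$
\begin{align*}
\int_{B_{2\rho}(x)}|v|^3+|p-c_{x,\rho}|^{\frac32}
&\le C\int_{B_{3\rho}(x)}|v|^3+C\rho^{-\frac32}H^{\frac32}\\
&\le CH^{\frac34}\Big(\int_{B_{3\rho}(x)}|\nabla v|^2\Big)^{\frac34}
+C\rho^{-\frac32}H^{\frac32}.
\end{align*}
Let $\tau=t-t_0$. By H\"older's inequality, the integral over $(t_0,t)$ is at
most $C(\tau^{1/4}+\tau\rho^{-3/2})H^{3/2}$. Since $\tau\le\rho^2$, this is
\eqref{D}.
\end{proof}

The case $\rho=1$ yields the a priori bound of Lemari\'e-Rieusset \cite{LR};
see also \cite{KS,JS13}.

\begin{lemma}[uniformly local bound]\label{lem:uloc}
There is an absolute constant $\ep_1>0$ such that $A(t)\le CU^2$ whenever
$0<t<\min(1,T)$ and $t^{1/4}U\le\ep_1$.
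\end{lemma}

\begin{proof}
Let $F(s)=\sup_xD_1(x,s)$. By \eqref{E} and $|v|^2\le1+|v|^3$, we have
$A\le C(U^2+F)$. By \eqref{D} and \eqref{h1},
\[
0\le F(s)-F(s_0)\le C(s-s_0)^{\frac14}A(s)^{\frac32}
\qquad(0\le s_0<s\le t).
\]
Thus $F$ is continuous on $[0,t]$, with $F(0)=0$. If $F(s)=U^2$ for some
$s\le t$, then $s_0=0$ gives $U^2\le Cs^{1/4}U^3\le C\ep_1U^2$, which is false
for small $\ep_1$. Hence $F(t)<U^2$.
\end{proof}

\section{Main results}\label{sec3}

Theorem \ref{thm:main} will follow from a pointwise bound that holds for all
data in $L^2_\uloc$. Given $x\in\R^3$, define the nonincreasing function
\[
G(\rho)=U^2+\int_\rho^\infty e_\si\,\frac{d\si}{\si^5}
=U^2+\frac14\int_{\R^3}\frac{|v_0(y)|^2}{\max(\rho,|x-y|)^4}\,dy .
\]
Up to constants, $\rho\,(G(\rho)-U^2)$ is the Poisson integral of $|v_0|^2$ at
height $\rho$ above $x$.

\begin{theorem}\label{thm:point}
There is an absolute constant $\ep\in(0,1)$ with the following property. Let
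$v$ be a local energy solution in $\R^3\times(0,T)$, let $x\in\R^3$ and
$0<t<\min(\frac14,T)$, and suppose that
\begin{equation}\label{small}
t^{\frac14}\int_{\sqrt t}^1G(\rho)^{\frac12}\,d\rho\le\ep .
\end{equation}
Then
\begin{equation}\label{point}
|v|\le C\min\Big(t^{-\frac12},\ t^{\frac14}G(\sqrt t)^{\frac12}\Big)
\quad\text{a.e.\ in }B_{\sqrt t/2}(x)\times(\tfrac34t,t).
\end{equation}
\end{theorem}

The main step is to compare $h$ with $G$.

\begin{lemma}\label{lem:key}
If $0<t<\min(\frac14,T)$ and \eqref{small} holds with a sufficiently small
absolute constant $\ep$, then $h\le CG$ on $[\sqrt t,1]$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Since $G\ge U^2$ and $\sqrt t<\frac12$, condition \eqref{small} implies
$t^{1/4}U\le2\ep$. So $h(1)\le CU^2$ by \eqref{h1} and Lemma \ref{lem:uloc}.
For $\si\ge\sqrt t$, inserting \eqref{hprop} and \eqref{D} with $t_0=0$ into
\eqref{E} gives
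\[
\frac{E_\si}{\si^5}\le C\,\frac{e_{2\si}}{\si^5}
+C\Big(\frac t{\si^3}+t^{\frac14}h(\si)^{\frac12}\Big)h(\si),
\]
which is \eqref{ode}. Integrate over $(\rho,1)$ and use
$\int_\rho^1e_{2\si}\si^{-5}d\si\le16\,G(\rho)$ to obtain
\[
h(\rho)\le CG(\rho)
+C\int_\rho^1\Big(\frac t{\si^3}+t^{\frac14}h(\si)^{\frac12}\Big)h(\si)\,d\si,
\qquad\sqrt t\le\rho\le1 .
\]
As $G$ is nonincreasing and $\int_\rho^1t\si^{-3}d\si\le\frac12$, the linear
Gronwall inequality yields
\begin{equation}\label{gron}
h(\rho)\le CG(\rho)\exp\big(CJ(\rho)\big),\qquad
J(\rho):=t^{\frac14}\int_\rho^1h(\si)^{\frac12}\,d\si .
\end{equation}
The function $J$ is continuous and nonincreasing, and $J(1)=0$. Suppose that
$J(\rho_*)=1$ for some $\rho_*\in[\sqrt t,1]$. Then $h\le CG$ on $[\rho_*,1]$
by \eqref{gron}, and \eqref{small} gives $1=J(\rho_*)\le C\ep$. This is false
for small $\ep$. Hence $J<1$ on $[\sqrt t,1]$, and \eqref{gron} proves the
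lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point}]
Let $r=\sqrt t$. By \eqref{D} and Lemma \ref{lem:key}, both with $\rho=2r$,
\[
\frac1{r^2}\int_0^t\!\!\int_{B_r(x)}|v|^3+|p-c_{x,2r}|^{\frac32}
\le\frac{D_{2r}}{r^2}\le C\eta^3,
\qquad \eta:=r^{\frac32}G(2r)^{\frac12}.
\]
Since $G$ is nonincreasing, $\eta\le r^{1/2}\int_r^{2r}G^{1/2}d\rho\le\ep$. For
small $\ep$ we may apply Lemma~\ref{lem:CKN} to the suitable weak solution
$(v,p-c_{x,2r})$. It gives $|v|\le C\eta/r$ in the cylinder in \eqref{point}.
Finally, $\eta/r$ is at most $r^{-1}$ and at most $r^{1/2}G(r)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $|x|<\frac12$. For $\si\le\frac12$ we have
$B_\si(x)\subset B_{|x|+\si}\subset B_1$, so
$e_\si\le2^\al N(|x|^\al+\si^\al)$. For $\si\ge\frac12$ we have
$e_\si\le CU^2\si^3$. Therefore
\begin{equation}\label{G}
G(\rho)\le C_{\al,\beta}\big(U^2+N|x|^\al\rho^{-4}+N\rho^{\beta-4}\big)
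\qquad\text{whenever }\beta\le\al,\ \beta<4 .
\end{equation}

(i) Take $\beta=\min(\al,\frac32)$ in \eqref{G}. Then, for some
$L=L(\al)\ge1$ and all $t<1$,
\[
t^{\frac14}\int_{\sqrt t}^1G^{\frac12}\,d\rho
\le L\bigg(Ut^{\frac14}+\Big(\frac{N^2|x|^{2\al}}t\Big)^{\frac14}
+N^{\frac12}t^{\frac{\beta-1}4}\bigg).
\]
With $\delta=\ep/(3L)$, choose
\[
c_1=\delta^{-4},\qquad
T_1=\min\bigg(T,\ \frac{\delta^4}{U^4},\
\Big(\frac{\delta^2}{1+N}\Big)^{\frac2{\beta-1}}\bigg)<\frac14 .
\]
On $\Pi_1$ each of the three terms in parentheses is at most $\delta$, so
\eqref{small} holds there. Given $(x,t)\in\Pi_1$, pick $t'$ with
$t<t'<\min(\frac43t,T_1)$. Then $(x,t')\in\Pi_1$, and the cylinder that
Theorem \ref{thm:point} attaches to $(x,t')$ is a neighborhood of $(x,t)$.
Hence $(x,t)$ is regular, and
\begin{equation}\label{final}
|v(x,t)|\le C\min\Big(t^{-\frac12},\ t^{\frac14}G(\sqrt t)^{\frac12}\Big).
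\end{equation}
This proves (i).

(ii) Let $\al<4$. Inserting \eqref{G} with $\beta=\al$ into \eqref{final} gives
\eqref{refined}. Now choose
\[
c_2=1,\qquad
T_2=\min\Big(T_1,\ \big(c_1(1+N)^{2\al+2}\big)^{-\frac1{\al-1}}\Big).
\]
On $\Pi_2$ we have $N|x|^\al\le(1+N)^{\al+1}t^{\al/2}$, and hence
\[
c_1N^2|x|^{2\al}\le c_1(1+N)^{2\al+2}\,t^\al\le t .
\]
So $\Pi_2\subset\Pi_1$. Since $t^{1/4}\le t^{(\al-3)/4}$ for $t\le1$, estimate
\eqref{refined} gives
\[
|v(x,t)|\le C_\al\Big(U+(1+N)^{\frac{\al+1}2}\Big)\,t^{\frac{\al-3}4}
\quad\text{on }\Pi_2 .
\qedhere
\]
\end{proof}

\end{document}
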